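\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\R}{\mathbb R}
\newcommand{\ind}{\mathbf 1}

\title{Finite Horizon Optimal Multiple Switching: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Djehiche, Hamad\`ene and Popier
on optimal multiple switching in finite horizon, with adapted, possibly
unbounded payoff rates and switching costs. One convexity inequality for
the Snell envelope shows that the iterated optimal stopping scheme is a
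Cauchy sequence of continuous processes. Its limit solves the system of
inter-connected Snell envelopes and yields an optimal strategy. When the
data are functions of a diffusion, the same estimate shows that the value
functions are continuous, and hence solve the associated variational
inequalities in the viscosity sense.
\end{abstract}

\noindent{\bf AMS Classification subjects}: 60G40; 93E20; 49L25.

\medskip
\noindent{\bf Keywords}: optimal switching; Snell envelope; iterated
optimal stopping; convexity; variational inequalities.

\section{Introduction}

A mine or a power plant can usually be run in several modes. Which mode
pays best depends on fluctuating prices, and each change of mode has a
cost. Models with two modes go back to Brennan and Schwartz (1985) and
Dixit (1989), and Hamad\`ene and Jeanblanc (2007) solved the two-mode
problem in finite horizon for general adapted data. Carmona and Ludkovski
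(2008) used several modes to value energy assets.

Suppose that mode $i\in\{1,\dots,q\}$ earns at the rate $\psi_i(t)$ up to
a horizon $T$, and that a move from $i$ to $j$ costs
$\ell_{ij}(t)\ge\gamma>0$. Dynamic programming leads to the system
\begin{equation}\label{sys}
Y^i_t=\esssup_{t\le\tau\le T}E\Big[\int_t^\tau\psi_i(s)\,ds
+\max_{j\ne i}\big(Y^j_\tau-\ell_{ij}(\tau)\big)\ind_{[\tau<T]}
\,\Big|\,\cF_t\Big],\qquad i=1,\dots,q.
\end{equation}
The main theorem of Djehiche, Hamad\`ene and Popier (2009), hereafter DHP,
concerns a Brownian filtration and $p$-integrable data, $p>1$. It says
that \emph{the system \eqref{sys} has exactly one continuous solution with
$p$-integrable supremum, that $Y^i$ is the value of the switching problem
started in mode $i$, and that it is optimal to switch whenever the current
component meets its obstacle}. These are Theorems 1 and 2 of their preprint.

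The difficulty lies in producing a \emph{continuous} solution. DHP iterate
the right-hand side of \eqref{sys} and take an increasing limit, which at
first is only c\`adl\`ag. They pass to the limit in the Snell envelopes,
locate the jumps through the Doob--Meyer decomposition, and show that a
jump would force a loop of switches of zero cost. Uniform convergence
comes last, from Dini's theorem. The extensions by Hamad\`ene and Zhang
(2010) and Martyr (2016) follow this plan, while Hu and Tang (2010) use
penalization, for constant costs that obey a triangle inequality. Another
route identifies the $n$th iterate with the value of a problem with at
most $n$ interventions, bounds the number of interventions of good
strategies, and truncates them; see for instance Perninge (2020, 2021).

Our aim is to prove the theorem, under the same assumptions, without any
of these steps. Let $\Phi$ be the map defined by the right-hand side of
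\eqref{sys}, and let $H_t=E[\int_t^T\max_i|\psi_i(s)|\,ds\,|\,\cF_t]$. For
$\lambda\in[0,1]$ and a random variable $\zeta\ge0$, we show that
\[
U\le(1-\lambda)V+\lambda H+E[\zeta\,|\,\cF_\cdot]
\quad\Longrightarrow\quad
\Phi U\le(1-\lambda)\Phi V+\lambda H+E[(\zeta-\lambda\gamma)^+\,|\,\cF_\cdot].
\]
The proof takes a few lines and uses only the minimality of the Snell
envelope. Each application of $\Phi$ thus takes $\lambda\gamma$ off the
error. With $n$ applications and $\lambda=n^{-1/2}$, the iterates are seen
to be Cauchy in a Banach space of continuous processes, which gives
existence and continuity together. Neither a discontinuous process nor a
switching strategy appears in this argument.

The use of convexity to control iterated optimal stopping is due to
Hanouzet and Joly (1978). Mixing with a strict supersolution is a device
from impulse control, see Ishii (1993). The closest argument known to us
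is in Section 3.1 of Reisinger and Zhang (2019), who combine the two for
finite-dimensional switching systems. Their contraction factor, like that
of Hanouzet and Joly, depends on a uniform bound that is not available
here. What we add is the martingale term with its truncation, which
removes the need for such a bound. The verification step is the classical
supermartingale argument, as in DHP, in a condensed form.

Section 2 sets up the problem and recalls the one result on optimal
stopping that the proof needs. Section 3 contains the verification theorem
and Section 4 the existence theorem; together they prove the theorem
stated above. In Section 5 we deduce the result of DHP on variational
inequalities.

\section{Setting of the problem and preliminaries}

Let $(\cF_t)_{t\le T}$ be the completed filtration of a $d$-dimensional
Brownian motion $B$. We write $E_\theta$ for $E[\,\cdot\,|\,\cF_\theta]$,
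and $\cT_t$ for the set of stopping times with values in $[t,T]$. The set
of modes is $\cJ=\{1,\dots,q\}$, with $q\ge2$.

A \emph{strategy} starting from $(t,i)$ is a sequence
$\alpha=(\tau_n,\xi_n)_{n\ge0}$ with $(\tau_0,\xi_0)=(t,i)$, where
$(\tau_n)$ is nondecreasing in $\cT_t$, each $\xi_n$ is an
$\cF_{\tau_n}$-measurable element of $\cJ$, and $\xi_{n+1}\ne\xi_n$. The
mode at time $s\in(\tau_n,\tau_{n+1}]$ is $u_s=\xi_n$. The strategy is
\emph{admissible} if $\tau_n\to T$ a.s., and \emph{finite} if a.s.\
$\tau_n=T$ for some $n$. The problem is to maximize, over admissible
strategies, the expected profit
\[
J_t(\alpha)=E_t\Big[\int_t^T\psi_{u_s}(s)\,ds
-\sum_{n\ge1}\ell_{\xi_{n-1}\xi_n}(\tau_n)\ind_{[\tau_n<T]}\Big]
\in[-\infty,\infty).
\]

\subsection{Assumptions}

Fix $p>1$. Let $\cS^p$ be the space of continuous adapted processes $W$
with $E[\sup_t|W_t|^p]<\infty$. We assume:
\begin{itemize}
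\item[(i)] each $\psi_i$ is progressively measurable and
$E\int_0^T|\psi_i(s)|^p\,ds<\infty$;
\item[(ii)] there is a constant $\gamma>0$ such that $\ell_{ij}\in\cS^p$
and $\ell_{ij}\ge\gamma$ for all $i\ne j$.
\end{itemize}
These are the assumptions of DHP in the general form of their Remark 1.
They cover rates $\psi_i(t,X_t)$ with $\psi_i$ continuous and of linear
growth, and with the components of $X$ in $\cS^p$.

Martingales of a Brownian filtration have continuous versions, and we
always use them. For $\zeta\in L^p$, Doob's inequality gives
\begin{equation}\label{doob}
\big\|\sup_t|E_t[\zeta]|\big\|_{L^p}\le\tfrac p{p-1}\|\zeta\|_{L^p}.
\end{equation}
An inequality between processes is meant a.s.\ for all $t$, and, for
vectors, in every component.

\subsection{The Snell envelope}

For $\theta\in\cT_0$ and $W,W'\in\cS^p$, put
$D_\theta(W=W')=\inf\{s\ge\theta:W_s=W'_s\}\wedge T$. We use the textbook
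theorem on optimal stopping of a single continuous reward.

\begin{proposition}[Karatzas and Shreve (1998), Theorems D.7, D.9, D.12, D.13]
\label{classical}
The Snell envelope $Z$ of a process $L\in\cS^p$ is a supermartingale in
$\cS^p$. It satisfies $Z\ge L$, $Z_T=L_T$, and
$Z_\theta=E_\theta[Z_{D_\theta(Z=L)}]$ for every $\theta\in\cT_0$.
\end{proposition}

\noindent The reference assumes $L\ge0$, to which one reduces by adding
the martingale $E_\cdot[\sup_s|L_s|]$. It writes $Z$ as a martingale minus
a continuous process, so $Z$ is continuous in our filtration, and
$Z\in\cS^p$ by \eqref{doob}.

We restate this with a running payoff and zero terminal reward. Call
$W\in\cS^p$ an \emph{$i$-supermartingale} if
$W+\int_0^\cdot\psi_i(s)\,ds$ is a supermartingale.

\begin{proposition}\label{snell}
Let $i\in\cJ$ and $O\in\cS^p$ with $O_T\le0$. The process
\[
R_t=\esssup_{\tau\in\cT_t}E_t\Big[\int_t^\tau\psi_i(s)\,ds
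+O_\tau\ind_{[\tau<T]}\Big]
\]
has a version in $\cS^p$, with $R_T=0$, and:
\begin{itemize}
\item[(a)] $R$ is the smallest $i$-supermartingale $W$ such that $W\ge O$
and $W_T\ge0$;
\item[(b)] $R_\theta=E_\theta[\int_\theta^D\psi_i(s)\,ds+R_D]$ for
$\theta\in\cT_0$ and $D=D_\theta(R=O)$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $N_t=E_t\int_t^T\psi_i\,ds$, and let $Z$ be the Snell envelope of
$L_t=\int_0^t\psi_i\,ds+\max\{O_t,\,N_t-(T-t)\}$. Then
$\tilde R=Z-\int_0^\cdot\psi_i\,ds$ is an $i$-supermartingale with
$\tilde R\ge O$ and $\tilde R_T=0$. In particular $\tilde R\ge N$, so for
$t<T$ we have $Z_t=L_t$ exactly when $\tilde R_t=O_t$. Hence $\tilde R$
satisfies (b). Since $\tilde R_D=O_D\ind_{[D<T]}$, taking $\theta=t$ gives
$\tilde R_t\le R_t$. On the other hand, optional sampling gives
$W_t\ge R_t$ for every $W$ as in (a), and $\tilde R$ is such a process.
\end{proof}

Let $\cS_0$ be the Banach space of vectors $U\in(\cS^p)^q$ with $U_T=0$,
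normed by $\|U\|=\|\max_i\sup_t|U^i_t|\,\|_{L^p}$. For $U\in\cS_0$, let
$\Phi_iU$ be the process $R$ of Proposition \ref{snell} for the obstacle
\[
O=M_iU:=\max_{j\ne i}\,(U^j-\ell_{ij}).
\]
This defines a map $\Phi=(\Phi_1,\dots,\Phi_q)$ of $\cS_0$ into itself.
Since \eqref{sys} forces $Y_T=0$, its solutions in $(\cS^p)^q$ are exactly
the fixed points of $\Phi$.

\section{The verification theorem}

\begin{theorem}\label{verif}
Let $Y\in(\cS^p)^q$ solve \eqref{sys}, and fix $(t,i)$. Define a strategy
$\alpha^*$ starting from $(t,i)$ as follows. On $[\xi_n=j]$, let
\[
\tau_{n+1}=D_{\tau_n}(Y^j=M_jY),
\]
and let $\xi_{n+1}$ be the smallest $k\ne j$ that maximizes
$Y^k_{\tau_{n+1}}-\ell_{jk}(\tau_{n+1})$. Then $\alpha^*$ is finite, and
\[
Y^i_t=J_t(\alpha^*)\ge J_t(\alpha)\quad\text{a.s.}
\]
for every admissible strategy $\alpha$ starting from $(t,i)$. In
particular, \eqref{sys} has at most one solution in $(\cS^p)^q$.
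\end{theorem}

\begin{proof}
For any strategy starting from $(t,i)$, set
\[
G_n=\int_t^{\tau_n}\psi_{u_s}(s)\,ds+Y^{\xi_n}_{\tau_n},\qquad
C_n=\sum_{m=1}^n\ell_{\xi_{m-1}\xi_m}(\tau_m)\ind_{[\tau_m<T]}.
\]
Then $|G_n|\le\beta:=\sum_j(\int_0^T|\psi_j|\,ds+\sup_s|Y^j_s|)\in L^p$.
Since $Y^j\ge M_jY$ and $Y_T=0$, on the event
$[\xi_n=j]\in\cF_{\tau_n}$ we have
\[
(G_{n+1}-C_{n+1})-(G_n-C_n)\le
\int_{\tau_n}^{\tau_{n+1}}\psi_j(s)\,ds+Y^j_{\tau_{n+1}}-Y^j_{\tau_n},
\]
with equality for $\alpha^*$. On this event, the conditional expectation
of the right-hand side given $\cF_{\tau_n}$ is nonpositive by Proposition
\ref{snell}(a), and it vanishes for $\alpha^*$ by Proposition
\ref{snell}(b). As $G_0=Y^i_t$ and $C_0=0$, it follows that
\begin{equation}\label{tele}
E_t[G_n]-E_t[C_n]\le Y^i_t,\qquad\text{with equality for }\alpha^*.
\end{equation}
For $\alpha^*$ this gives
$n\gamma P(\tau_n<T)\le E[C_n]=E[G_n-G_0]\le2E[\beta]$. So $\alpha^*$ is
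finite, and hence admissible.

For any admissible strategy, $G_n\to\int_t^T\psi_{u_s}(s)\,ds$, because
$Y$ is continuous and $Y_T=0$. By dominated convergence for $G_n$ and
monotone convergence for $C_n$, the left-hand side of \eqref{tele} tends
to $J_t(\alpha)$. This proves the claim. Thus $Y^i_t$ is the value of the
switching problem, and by continuity $Y$ is unique up to
indistinguishability.
\end{proof}

\noindent The proof allows any measurable choice of the maximizer
$\xi_{n+1}$.

\section{Existence of the value processes}

Put
\[
h=\max_i|\psi_i|,\qquad H_t=E_t\int_t^Th(s)\,ds,\qquad
\eta=2\int_0^Th(s)\,ds\in L^p.
\]
Then $0\le2H\le E_\cdot[\eta]$ and $H_T=0$. Since $\psi_i\le h$, the
process $H$ is an $i$-supermartingale for every $i$. The set
\[
\cK=\{U\in\cS_0:\ |U^i|\le H\text{ for all }i\}
\]
is closed in $\cS_0$ and contains $0$.

\begin{lemma}\label{key}
Let $U,V\in\cS_0$, $\lambda\in[0,1]$ and $0\le\zeta\in L^p$. If
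\[
U^j\le(1-\lambda)V^j+\lambda H+E_\cdot[\zeta]\qquad\text{for all }j,
\]
then
\[
\Phi_iU\le(1-\lambda)\Phi_iV+\lambda H+E_\cdot[(\zeta-\lambda\gamma)^+]
\qquad\text{for all }i.
\]
\end{lemma}

\begin{proof}
Call the last right-hand side $W$. It is a convex combination of two
$i$-supermartingales plus a martingale, so it is an $i$-supermartingale,
and $W_T\ge0$. For $j\ne i$ we have $V^j-\ell_{ij}\le\Phi_iV$ and
$\ell_{ij}\ge\gamma$, whence
\[
U^j-\ell_{ij}\le(1-\lambda)(V^j-\ell_{ij})+\lambda H
+E_\cdot[\zeta]-\lambda\gamma\le W.
\]
So $W\ge M_iU$, and Proposition \ref{snell}(a) gives $W\ge\Phi_iU$.
\end{proof}

\begin{theorem}\label{exist}
The system \eqref{sys} has a solution $Y\in\cK$, and $\|\Phi^nU-Y\|\to0$
for every $U\in\cK$.
\end{theorem}

\begin{proof}
\emph{Step 1. $\Phi$ is continuous and maps $\cK$ into itself.} Lemma
\ref{key} with $\lambda=0$ and $\zeta=\max_j\sup_t|U^j_t-V^j_t|$, together
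with \eqref{doob}, gives $\|\Phi U-\Phi V\|\le\frac p{p-1}\|U-V\|$. For
$U\in\cK$, the lemma with $\lambda=1$ and $\zeta=0$ gives $\Phi_iU\le H$,
and the choice $\tau=T$ gives $\Phi_iU\ge-H$.

\medskip\noindent
\emph{Step 2. The iterates are Cauchy.} Let $U,V\in\cK$ and
$\lambda\in[0,1]$. The hypothesis of Lemma \ref{key} holds with
$\zeta=\eta$, because $U^j-(1-\lambda)V^j\le2H$. Applying the lemma $n$
times, we get
\[
(\Phi^nU)^i-(\Phi^nV)^i
\le\lambda\big(H-(\Phi^nV)^i\big)+E_\cdot[(\eta-n\lambda\gamma)^+]
\le E_\cdot[\lambda\eta+(\eta-n\lambda\gamma)^+].
\]
Take $\lambda=n^{-1/2}$. By symmetry in $U$ and $V$,
\begin{equation}\label{est}
\big|(\Phi^nU)^i-(\Phi^nV)^i\big|\le E_\cdot[\varepsilon_n],
\qquad\text{where }\varepsilon_n=\frac\eta{\sqrt n}+(\eta-\gamma\sqrt n)^+.
\end{equation}
By dominated convergence, $\varepsilon_n\to0$ in $L^p$. With $V=\Phi^mU$,
\eqref{est} and \eqref{doob} show that $(\Phi^nU)_n$ is a Cauchy sequence.
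Its limit $Y$ lies in $\cK$ and satisfies $\Phi Y=Y$ by Step 1. Taking
$V=Y$ in \eqref{est} shows that the iterates of every element of $\cK$
have this same limit.
\end{proof}

Theorems \ref{verif} and \ref{exist} together prove the theorem of DHP.

\begin{remark}
The scheme of DHP is the sequence $(\Phi^nU)$ started from
$U^i_t=E_t\int_t^T\psi_i\,ds$, which lies in $\cK$. So Theorem \ref{exist}
contains their result on its convergence in $\cS^p$, and \eqref{est} with
$V=Y$ adds an explicit error bound. We do not revisit their penalization
scheme. Nor do we treat the vanishing or negative switching costs allowed
in some later work, since Lemma \ref{key} gains nothing unless $\gamma>0$.
\end{remark}

\section{The Markov case and systems of variational inequalities}

Let $X^{tx}$ be the $\R^k$-valued solution of
\[
dX_s=b(s,X_s)\,ds+\sigma(s,X_s)\,dB_s\quad(s\ge t),\qquad
X_s=x\quad(s\le t),
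\]
and let $A$ be its generator. Denote by $\Pi$ the set of continuous
functions on $[0,T]\times\R^k$ of polynomial growth.

\medskip\noindent
{\bf Assumption [H].} The coefficients $b$ and $\sigma$ are continuous,
and Lipschitz in $x$ uniformly in $t$. The functions $\psi_i$ and
$\ell_{ij}$ belong to $\Pi$, and $\ell_{ij}\ge\gamma>0$.

\medskip
DHP take $\ell_{ij}$ independent of $x$. They leave implicit the
continuity of $b$ and $\sigma$ in time, which is required by Proposition
\ref{markov} below, on which their proof also rests. Under [H],
$E[\sup_s|X^{tx}_s|^r]\le C_r(1+|x|^r)$ for all $r\ge2$. Hence Sections
2--4 apply, with $p=2$, to the data $\psi_i(s,X^{tx}_s)$ and
$\ell_{ij}(s,X^{tx}_s)$. We write $\Phi_{tx}$, $\eta^{tx}$ and $Y^{tx}$
for the corresponding objects.

For $f,g\in\Pi$, a continuous function $w$ is a \emph{viscosity solution}
of
\begin{equation}\label{obst}
\min\{w-g,\,-\partial_tw-Aw-f\}=0,\qquad w(T,\cdot)=0,
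\end{equation}
if it vanishes at $T$ and, for every $\varphi\in C^{1,2}$, the quantity
$\min\{w-g,\,-\partial_t\varphi-A\varphi-f\}$ is $\le0$ at each local
maximum of $w-\varphi$ in $(0,T)\times\R^k$, and $\ge0$ at each local
minimum. We recall the standard result for one given obstacle.

\begin{proposition}[El Karoui et al.\ (1997), Proposition 2.3 and Section 8]
\label{markov}
Let $f,g\in\Pi$ with $g(T,\cdot)\le0$. There is $w\in\Pi$ such that, for
all $(t,x)$ and $s\in[t,T]$,
\[
w(s,X^{tx}_s)=\esssup_{\tau\in\cT_s}E_s\Big[\int_s^\tau f(r,X^{tx}_r)\,dr
+g(\tau,X^{tx}_\tau)\ind_{[\tau<T]}\Big],
\]
and $w$ is a viscosity solution of \eqref{obst}.
\end{proposition}

\begin{theorem}
Under {\rm[H]} there are $v^1,\dots,v^q\in\Pi$ such that
$(Y^{tx}_s)^i=v^i(s,X^{tx}_s)$ for $t\le s\le T$. They solve, in the
viscosity sense,
\[
\min\Big\{v^i-\max_{j\ne i}(v^j-\ell_{ij}),\;
-\partial_tv^i-Av^i-\psi_i\Big\}=0,\qquad v^i(T,\cdot)=0,\qquad i\in\cJ.
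\]
\end{theorem}

\begin{proof}
By Proposition \ref{markov} and induction from $v^i_0=0$, there are
$v^i_n\in\Pi$, vanishing at $T$, such that
$(\Phi_{tx}^n0)^i_s=v^i_n(s,X^{tx}_s)$ for $s\in[t,T]$. Take expectations
in \eqref{est} at time $t$, and use $(y-a)^+\le y^2/a$ for $y\ge0$, $a>0$.
For $m\ge n\ge1$ this gives
\[
|v^i_m(t,x)-v^i_n(t,x)|
\le\frac{E[\eta^{tx}+(\eta^{tx})^2/\gamma]}{\sqrt n}
\le\frac{C(1+|x|^r)}{\sqrt n},
\]
with $C$ and $r$ independent of $m,n,t,x$. So $v^i_n$ converges locally
uniformly to some $v^i\in\Pi$ that vanishes at $T$, and
$(Y^{tx}_s)^i=v^i(s,X^{tx}_s)$ by Theorem \ref{exist}. Now apply
Proposition \ref{markov} with $f=\psi_i$ and
$g=\max_{j\ne i}(v^j-\ell_{ij})$. By \eqref{sys}, the resulting viscosity
solution satisfies $w(t,x)=(Y^{tx}_t)^i=v^i(t,x)$.
\end{proof}

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}
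\setlength{\itemsep}{0pt}}\small
\item Brennan, M.\,J. and Schwartz, E.\,S. (1985). Evaluating natural
resource investments. \emph{J. Business} 58, 135--157.
\item Carmona, R. and Ludkovski, M. (2008). Pricing asset scheduling
flexibility using optimal switching. \emph{Appl. Math. Finance} 15,
405--447.
\item Dixit, A. (1989). Entry and exit decisions under uncertainty.
\emph{J. Political Economy} 97, 620--638.
\item Djehiche, B., Hamad\`ene, S. and Popier, A. (2009). A finite horizon
optimal multiple switching problem. \emph{SIAM J. Control Optim.} 48,
2751--2770. We follow the numbering of the 2007 preprint, arXiv:0707.2663.
\item El Karoui, N., Kapoudjian, C., Pardoux, E., Peng, S. and Quenez,
M.\,C. (1997). Reflected solutions of backward SDE's, and related obstacle
problems for PDE's. \emph{Ann. Probab.} 25, 702--737.
\item Hamad\`ene, S. and Jeanblanc, M. (2007). On the starting and
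stopping problem: application in reversible investments. \emph{Math. Oper.
Res.} 32, 182--192.
\item Hamad\`ene, S. and Zhang, J. (2010). Switching problem and related
system of reflected backward SDEs. \emph{Stochastic Process. Appl.} 120,
403--426.
\item Hanouzet, B. and Joly, J.-L. (1978). Convergence uniforme des
it\'er\'es d\'efinissant la solution d'une in\'equation quasi
variationnelle abstraite. \emph{C. R. Acad. Sci. Paris S\'er. A} 286,
735--738.
\item Hu, Y. and Tang, S. (2010). Multi-dimensional BSDE with oblique
reflection and optimal switching. \emph{Probab. Theory Related Fields}
147, 89--121.
\item Ishii, K. (1993). Viscosity solutions of nonlinear second order
elliptic PDEs associated with impulse control problems. \emph{Funkcial.
Ekvac.} 36, 123--141.
\item Karatzas, I. and Shreve, S.\,E. (1998). \emph{Methods of
Mathematical Finance}. Springer, New York.
\item Martyr, R. (2016). Finite-horizon optimal multiple switching with
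signed switching costs. \emph{Math. Oper. Res.} 41, 1432--1447.
arXiv:1411.3971.
\item Perninge, M. (2020). A finite horizon optimal switching problem with
memory and application to controlled SDDEs. \emph{Math. Methods Oper.
Res.} 91, 465--500. arXiv:1905.09473.
\item Perninge, M. (2021). Finite horizon robust impulse control in a
non-Markovian framework and related systems of reflected BSDEs.
arXiv:2103.16272.
\item Reisinger, C. and Zhang, Y. (2019). A penalty scheme for monotone
systems with interconnected obstacles: convergence and error estimates.
\emph{SIAM J. Numer. Anal.} 57, 1625--1648. arXiv:1808.04747.
\end{list}

\end{document}
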